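\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CC}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\bt}{{\bf t}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\fv}{\mathfrak v}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Reductions of dispersionless hierarchies,\\ L\"owner equations and curves with involution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reductions of the dKP, dBKP, dToda and dDKP hierarchies are governed by the chordal, quadrant, radial and elliptic L\"owner equations. We find the general law behind these four cases. We consider hierarchies in the Hirota form defined by an arbitrary formal kernel with $n$ punctures and $d$ moduli. If such a hierarchy has a single nondegenerate $N$-variable reduction with $N\ge 2d+n+3$, then its kernel is the Prym bidifferential of a compact Riemann surface with involution, plus a meromorphic term of finite rank. Neither convergence of the kernel nor existence of Riemann invariants is assumed. Outside a finite-dimensional space of directions, the one-variable reductions then obey a L\"owner equation on this surface. Conversely, every such kernel, in any genus, belongs to a hierarchy with L\"owner reductions in any number of variables.
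\end{abstract}

\tableofcontents

\section{Introduction}

Gibbons and Tsarev \cite{GT1,GT2} discovered that reductions of the dispersionless KP hierarchy (dKP) are controlled by the L\"owner equation for conformal maps of slit domains. The same phenomenon was later found for dToda \cite{TTZ}, dBKP \cite{T} and dDKP \cite{AZ}. Akhmedova, Takebe and Zabrodin \cite{ATZ} treated the four hierarchies together in the Hirota form. They derived four L\"owner equations from one-variable reductions and gave sufficient conditions for $N$-variable ones. Each case needs its own calculation, and they point out that the origin of the relation is not understood.

Related work goes in two directions. In the first, the hierarchy or the curve is given. Reductions of Krichever's Whitham hierarchy \cite{K} were studied by Takasaki and Takebe in genus zero \cite{TT} and constructed by Odesskii in all genera \cite{O}. Non-diagonalizable reductions of dKP are examined in \cite{ALPG}. Savchenko and Zabrodin \cite{SZ} have exhibited a rational or elliptic curve in each of the multi-component KP, Toda, DKP and large BKP hierarchies. In the second direction, equations are classified by requiring diagonal reductions for every $N$, depending on arbitrary functions. This was done for hydrodynamic chains of shift one \cite{OS} and for single Hirota type equations in three variables \cite{FHK,CF}.

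Here we ask which hierarchies in the Hirota form can have reductions. In each case of \cite{ATZ}, the second derivatives of the dispersionless tau-function $F$ are the Taylor coefficients of a kernel, such as $\log(u_1-u_2)$, after a substitution $u_i=u(z_i)$. We allow an arbitrary formal kernel with $n$ punctures, depending on $d$ parameters. An $N$-variable reduction is a solution whose second derivatives depend on the times through $N$ functions. Our main result, Theorem \ref{th:main}, gives the first arrow in the scheme
$$
\begin{array}{c}\text{\it one reduction with}\\ N\ge 2d+n+3\end{array}
\ \longrightarrow\
\begin{array}{c}\text{\it a curve}\\ \text{\it with involution}\end{array}
\ \longrightarrow\
\begin{array}{c}\text{\it L\"owner}\\ \text{\it equation.}\end{array}
$$
Theorem \ref{th:one} gives the second, and Theorem \ref{th:exist} shows that every kernel allowed by Theorem \ref{th:main} occurs. So the kernels are classified completely. The genus is bounded in terms of $d$ and $n$, which explains why the hierarchies of \cite{ATZ}, having $d\le1$, lead to rational and elliptic curves.

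The mechanism is simple. Third derivatives of $F$ are symmetric, so a reduction gives $N$ variations of the kernel whose images lie in one $N$-dimensional space. At least $N-d$ of them are changes of coordinates. Multiplication by the corresponding vector fields therefore enlarges the space of Faber differentials only slightly, and this forces an algebraic curve. The symmetry of the kernel then produces the involution.

The counting argument is modelled on the linear analogues of addition theorems \cite{HLX,BCZ}. Recovering a curve from multipliers of a space of Laurent series is an idea of Mulase \cite{M}, and the action of Laurent vector fields on moduli is that of \cite{ADKP}. The existence part adapts known methods: Rauch's variational formulas (see \cite{KZ} for double covers) and the hodograph method \cite{Ts,K,O}. The new part is the converse.

In section \ref{s:low} we derive the L\"owner equation on a curve with involution. Section \ref{s:one} defines the hierarchies and treats one-variable reductions. Section \ref{s:multi} deals with multivariable reductions and contains the main theorem. Standard facts are listed in Appendix A. All variables are complex.

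\section{L\"owner equations}\label{s:low}

\subsection{Kernels}

Fix $n$ punctures $\alpha=1,\dots,n$ with formal coordinates $x_\alpha$ (inverse to the usual variable $z$). Each puncture is of type A, as in KP, or of type B, as in BKP. Put $\epsilon_\alpha=1$ for type A and $\epsilon_\alpha=\frac12$ for type B, and let $n_A$ be the number of punctures of type A. Capital indices are pairs $I=(\alpha,k)$ with $k\ge1$, where $k$ is odd for type B. Put $e_I=x_\alpha^{k-1}dx_\alpha$.

A {\it kernel} is a formal bidifferential
\begin{equation}
B(x,y)=B^0(x,y)+\sum_{I,J}b_{IJ}\,e_I(x)e_J(y),\qquad b_{IJ}=b_{JI}\in\CC .
\end{equation}
Here $B^0=0$ if $x,y$ belong to different punctures. Otherwise $B^0=d_xd_y\log(x-y)$ for type A and $B^0=d_xd_y\log\frac{x-y}{x+y}$ for type B. Expansion in powers of $y$ defines the {\it Faber differentials} $\omega_I$:
\begin{equation}\label{faber}
B(x,y)=\sum_I\omega_I(x)e_I(y),\qquad
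\omega_I=\frac{k}{\epsilon_\alpha}\,\frac{dx_\alpha}{x_\alpha^{k+1}}+\sum_Jb_{IJ}e_J .
\end{equation}
A {\it change of coordinates} $u=(u_\alpha)$ is a set of power series $u_\alpha=c_\alpha x_\alpha+\ldots$ with $c_\alpha\ne0$, odd for type B. The pull-back $u^*B$ is again a kernel.

\subsection{Curves with involution}

Let $Y$ be a compact Riemann surface with a nontrivial holomorphic involution $\sigma$, such that $X=Y/\sigma$ is connected, of genus $g$. We allow $Y$ to be two copies of $X$ exchanged by $\sigma$. Choose points $P_1,\dots,P_n\in Y$ with distinct images $\bar P_\alpha\in X$ and formal coordinates $x_\alpha$ at them. We require that $\sigma P_\alpha=P_\alpha$ exactly for type B, and that $\sigma^*x_\alpha=-x_\alpha$ in that case. All the points $P_\alpha,\sigma P_\alpha,\bar P_\alpha$ are called punctures.

A {\it Prym differential} is a meromorphic differential on $Y$ with $\sigma^*\omega=-\omega$. It is determined by its expansion at any one puncture. The product of two Prym differentials is a quadratic differential on $X$.

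Choose cycles $\gamma_i$ forming a basis of a Lagrangian subspace in the anti-invariant part of $H_1(Y,\mathbb R)$. A Prym differential is determined by its polar parts and its $\gamma$-periods, and these can be prescribed subject to the residue theorem. Let $\mathcal B$ be a $\sigma$-invariant Bergman bidifferential of $Y$. The {\it Prym bidifferential} \cite{Fay} is
$$
B_Y(x,y)=\mathcal B(x,y)-\mathcal B(x,\sigma y),
$$
normalized to have zero $\gamma$-periods. A {\it Prym kernel} is the expansion at $P_1,\dots,P_n$ of
\begin{equation}\label{prym}
B(x,y)=B_Y(x,y)+\sum_{j,k=1}^rc_{jk}\,\eta_j(x)\eta_k(y),\qquad c_{jk}=c_{kj},
\end{equation}
where the $\eta_j$ are Prym differentials regular at the punctures. We denote by $D$ a $\sigma$-invariant effective divisor, disjoint from the punctures, that bounds the poles of the $\eta_j$, and use the same letter for its image in $X$. The Faber differentials of a Prym kernel are Prym differentials whose poles outside the punctures are bounded by $D$.

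\subsection{The L\"owner equation on a curve with involution}\label{s:glue}

For $\xi\in Y$, we write $\omega(\xi)$ and $B(x,\xi)$ for values with respect to a local coordinate at $\xi$. The {\it L\"owner equation} with driving point $\xi=\xi(\lambda)$ is
\begin{equation}\label{low}
\p_\lambda B(x,y)=\kappa(\lambda)\,B(x,\xi)B(y,\xi),
\end{equation}
where the derivative is taken at fixed $x_\alpha$. Equivalently, $\p_\lambda b_{IJ}=\kappa\,\omega_I(\xi)\omega_J(\xi)$, or $\p_\lambda\omega_I=\kappa\,\omega_I(\xi)B(\cdot,\xi)$.

\begin{proposition}\label{pr:glue}
Let $B$ be a Prym kernel. Let $\xi_1,\dots,\xi_N\in Y$ have distinct images in $X$ and avoid $D$, the punctures and the fixed points of $\sigma$. There is a holomorphic family of Prym kernels $B(\lambda)$ on surfaces $Y_\lambda$, $\lambda\in(\CC^N,0)$, with $B(0)=B$ and
\begin{equation}\label{sys}
\p_aB(x,y)=-B(x,\xi_a)B(y,\xi_a),\qquad \p_a=\p/\p\lambda_a .
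\end{equation}
If $B=B_Y$, then $B(\lambda)=B_{Y_\lambda}$.
\end{proposition}

\begin{proof}
Let $s_a$ be a local coordinate centered at $\xi_a$. Remove a small disc $|s_a|<\delta$, and glue in the domain of the $\zeta_a$-plane enclosed by the image of its boundary under the slit map
$$
\zeta_a=\sqrt{s_a^2+2\lambda_a}.
$$
Do the same at $\sigma\xi_a$. This gives $Y_\lambda$ with its involution. We now write $\xi_a$ for the point $\zeta_a=0$ and use $\zeta_a$ as the coordinate there. The complement $Y^\circ$ of the discs does not depend on $\lambda$, and we may assume that it contains the punctures, $D$ and the cycles $\gamma_i$. Derivatives are taken at fixed points of $Y^\circ$.

Let $\theta(\lambda)$ be a Prym differential on $Y_\lambda$ with poles in $Y^\circ$, whose polar parts and $\gamma$-periods do not depend on $\lambda$. Then $\p_a\theta$ is regular on $Y^\circ$, has zero $\gamma$-periods, and extends regularly to the discs with numbers $b\ne a$. In the $a$-th disc write $\theta=\psi(\zeta_a,\lambda)d\zeta_a$. Since $\p_a\zeta_a=1/\zeta_a$,
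\begin{equation}\label{disc}
\p_a\theta=\bigl(\psi_{\lambda_a}+\p_{\zeta_a}(\psi/\zeta_a)\bigr)d\zeta_a .
\end{equation}
The polar part is $-\theta(\xi_a)\,d\zeta_a/\zeta_a^2$, so
\begin{equation}\label{rauch}
\p_a\theta=-\theta(\xi_a)\,B_{Y_\lambda}(\cdot,\xi_a).
\end{equation}
Taking $\theta=B_{Y_\lambda}(\cdot,y)$ proves (\ref{sys}) for $c=0$.

In general, continue the $\eta_j$ to $Y_\lambda$ with constant polar parts and $\gamma$-periods. Let $h_a$ be the column $(\eta_j(\xi_a))_j$. By (\ref{rauch}), $\p_bh_a=-B_{Y_\lambda}(\xi_a,\xi_b)h_b$ for $b\ne a$. Hence $\p_b(h_ah_a^T)$ is symmetric in $a,b$, and there is a symmetric matrix $\Pi(\lambda)$ with $\p_a\Pi=h_ah_a^T$ and $\Pi(0)=0$. The symmetric matrix $c(\lambda)=(1+c\,\Pi)^{-1}c$ satisfies
$$\p_ac(\lambda)=-c(\lambda)h_ah_a^Tc(\lambda).$$
Differentiating (\ref{prym}) with this equation and (\ref{rauch}), we get minus the tensor square of $B_{Y_\lambda}(\cdot,\xi_a)+\eta^Tc(\lambda)h_a=B(\cdot,\xi_a)$.
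\end{proof}

\subsection{The classical equations}\label{s:class}

If $Y$ is two copies of the sphere, then $B_Y=d_1d_2\log(p_1-p_2)$ on one sheet. Equation (\ref{low}) says that $\p_\lambda p=-\kappa/(p-\xi)$, up to a generator of M\"obius transformations. The chordal and radial equations are two ways of fixing that generator.

If $Y$ is the sphere and $\sigma p=-p$, then $B_Y=d_1d_2\log\frac{p_1-p_2}{p_1+p_2}$. Up to a dilation we get the quadrant equation $\p_\lambda p=-2\kappa p/(p^2-\xi^2)$.

If $Y=\CC/(\mathbb Z+\tau\mathbb Z)$ and $\sigma u=u+\tau/2$, then $B_Y=d_1d_2S(u_1-u_2)$ with $S=\log(\theta_1/\theta_4)$. In \cite[section 4.4]{ATZ} the elliptic L\"owner equation is shown to give
$$
4\pi i\,\p_\lambda S(u_1-u_2)=S'(u_1-\xi)S'(u_2-\xi)\,\p_\lambda\tau .
$$
Applying $d_1d_2$, we get (\ref{low}). The modulus $\tau/2$ that appears in the elliptic L\"owner equation is the modulus of $X$.

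\section{One-variable reductions}\label{s:one}

\subsection{The hierarchies}\label{s:hier}

Let $\bt=\{t_I\}$ be the times and $D_\alpha(z)=\sum_k\frac{z^{-k}}{k}\p_{t_{\alpha k}}$. To a function $F(\bt)$ we attach the kernel
$$
B_F(x,y)=B^0(x,y)+d_xd_y\,D_\alpha(1/x)D_\beta(1/y)F ,
$$
where $x,y$ belong to the punctures $\alpha,\beta$. Its coefficients are $b_{IJ}=F_{IJ}=\p_{t_I}\p_{t_J}F$.

Let $B(m)$ be any family of kernels with coefficients holomorphic on a $d$-dimensional complex manifold $M$. The {\it hierarchy with $d$ moduli} defined by it is the generating equation
\begin{equation}\label{hir}
B_F=u^*B(m)
\end{equation}
for $F(\bt)$, $m(\bt)$ and a change of coordinates $u(x;\bt)$. Solutions may be formal power series at a base point $\bt^0$. A pair $(u,m)$ is called a {\it point} of the hierarchy, and $u^*B(m)$ is its kernel.

A solution is an {\it $N$-variable reduction} if the $F_{IJ}$ depend on the times through $N$ functions $\lambda_a(\bt)$ and the Jacobian of $\bt\mapsto(F_{IJ})$ has rank $N$ at $\bt^0$. It is {\it nondegenerate} if, for each $\alpha$, the diagonal block $(F_{\alpha j,\alpha k})_{j,k}$ alone has Jacobian of rank $N$. For $n=1$ this is automatic. For $n>1$ it excludes, for instance, adjoining a puncture that does not interact with the others.

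Let $M$ be a small ball in the Teichm\"uller space of $X$ marked at the punctures and branch points (a point in the unstable cases). Let $B(m)$ be the Prym bidifferential, expanded in local coordinates that depend holomorphically on $m$. We call this the {\it Prym hierarchy}. The {\it extended Prym hierarchy} is obtained by also marking $D$, taking for $\eta_j$ a holomorphic frame of the Prym differentials with poles bounded by $D$, and including the $c_{jk}$ among the moduli. Every Prym kernel belongs to such a hierarchy.

Freeze the additional times $t_0$, where present, and apply $d_1d_2$ to the logarithms of the generating equations in \cite{ATZ,SZ}. Up to a constant factor in $F$, the results are the following Prym hierarchies.
\begin{center}
\begin{tabular}{llll}
hierarchy & $(Y,\sigma)$ & punctures & $d$\\ \hline
dKP & two spheres & one of type A & 0\\
dToda & two spheres & two of type A & 0\\
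dBKP & sphere, $p\mapsto-p$ & one of type B & 0\\
large dBKP (version I) & sphere, $p\mapsto-p$ & one of type A & 0\\
$n$-component dDKP & torus, $u\mapsto u+\tau/2$ & $n$ of type A & $n$
\end{tabular}
\end{center}

\subsection{Variations of a kernel}

Put $K_\alpha=H_\alpha=\CC((x_\alpha))$ for type A, and $K_\alpha=\CC((x_\alpha^2))$, $H_\alpha=x_\alpha K_\alpha$ for type B. Let
$$
K=\prod K_\alpha,\qquad H=\prod H_\alpha,\qquad \Omega=\prod K_\alpha dx_\alpha,\qquad \Theta=\prod H_\alpha\p_{x_\alpha}.
$$
Denote by $H_+$ and $\Theta_+$ the subspaces of elements vanishing at all $x_\alpha=0$. The contraction $v\omega$ of $v\in\Theta$ and $\omega\in\Omega$ lies in $H$. We pair $H$ with $\Omega$ by
$$
\langle f,\omega\rangle=\sum_\alpha\epsilon_\alpha\Res_{x_\alpha=0}f\omega .
$$
Each term is the residue with respect to a uniformizer of $K_\alpha$.

Given any kernel $B$, let $W\subset\Omega$ be the span of its Faber differentials, and let $U=\{f\in H: df\in W\}$. The space $U$ is spanned by the primitives $p_I$ of the $\omega_I$ without constant terms and by $n_A$ constants. Hence $H=U\oplus H_+$. By (\ref{faber}), $\langle p_I,\omega_J\rangle=b_{JI}-b_{IJ}=0$, and the pairing identifies $H_+$ with the full dual space $W^*$. Therefore
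\begin{equation}\label{lag}
U=W^\perp,\qquad W^*=H/U\cong H_+ .
\end{equation}

We regard a variation $\delta B$ as the symmetric form on $W$ with $\delta B(\omega_I,\omega_J)=\delta b_{IJ}$. Its {\it image} and {\it rank} are those of the corresponding map $W\to W^*$. For $v\in\Theta$ put
$$
q_v(\omega,\omega')=\langle v\omega,\omega'\rangle .
$$
The corresponding map is $\omega\mapsto v\omega \bmod U$.

\begin{lemma}
For $v\in\Theta_+$, the Lie derivative of $B$ along $v$ is the form $q_v$.
\end{lemma}

\begin{proof}
Differentiate (\ref{faber}). Since $v$ vanishes at the origin, the derivative in $y$ contributes a finite combination of Faber differentials to each coefficient. So $\sum_J\delta b_{IJ}e_J\equiv d(v\omega_I)$ modulo $W$. Pair this with $p_J$. As $\langle p_J,e_I\rangle=-\delta_{IJ}$, we get $\delta b_{IJ}=-\langle p_J,d(v\omega_I)\rangle=\langle v\omega_I,\omega_J\rangle$.
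\end{proof}

At a point of a hierarchy, let $T$ be the space of variations of $u^*B(m)$ produced by varying $u$ and $m$. We call its elements {\it tangent vectors}. By the lemma,
\begin{equation}\label{tan}
q(\Theta_+)\subset T,\qquad \dim T/q(\Theta_+)\le d .
\end{equation}

\begin{lemma}\label{le:rank}
For an $N$-variable reduction, the tangent vectors $\p_{t_I}B_F$ at $\bt^0$ span an $N$-dimensional space $T'$, and their images span an $N$-dimensional space $V\subset W^*$.
\end{lemma}

\begin{proof}
The dimension of $T'$ is the rank of the matrix $F_{IJL}$ with rows $I$ and columns $(J,L)$. The dimension of $V$ is the rank of the matrix $F_{IJL}$ with rows $(I,J)$ and columns $L$. By the symmetry of third derivatives, these matrices are transposes of each other.
\end{proof}

In particular, a one-variable reduction has $\p_\lambda B=\kappa\,\ell\otimes\ell$ with $0\neq\ell\in W^*$. We call $\ell$ its {\it direction}. The L\"owner equation says that $\ell$ is evaluation at a point of $Y$.

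\subsection{The reduction}\label{s:red}

In this subsection $B$ is a Prym kernel. Let $R$ be the ring of meromorphic functions on $X$ that are regular outside the punctures. Let $\cW$ be the $R$-module of Prym differentials whose poles outside the punctures are bounded by $D$. The subspace $W$ has finite codimension in $\cW$, since modulo $W$ all poles at the punctures can be made simple.

For a point $q\in X$ other than a puncture, let $\cL_q\subset W^*$ be the span of the Laurent coefficients at a point above $q$. (At a branch point we use a coordinate $s$ with $\sigma^*s=-s$, and only the terms $s^{j}ds$ with even $j$ occur.)

\begin{lemma}\label{le:jets}
The Taylor coefficients at points outside $D$ are linearly independent modulo $\sum_{q\in D}\cL_q$. They remain independent on the span of the $\omega_{\alpha k}$ with any fixed $\alpha$.
\end{lemma}

\begin{proof}
For $\ell\in\cL_q$, the series $\sum_I\ell(\omega_I)e_I(x)$ is the expansion of the Prym differential obtained by applying $\ell$ to $B(x,y)$ in $y$. If $q\in D$, this differential has poles only in $D$. If $q\notin D$ and $\ell$ is the coefficient of $s^jds$, it has a pole of order exactly $j+2$ above $q$, and its other poles lie in $D$. Finally, a Prym differential is determined by its expansion at one puncture.
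\end{proof}

\begin{lemma}\label{le:mer}
For $v\in\Theta$, the form $q_v$ has finite rank if and only if $v$ is the expansion of a meromorphic vector field on $X$. In that case
\begin{equation}\label{local}
q_v=-\sum_{q\ne\bar P_\alpha}\rho_q,\qquad \rho_q(\omega,\omega')=\Res_q\,v\omega\omega' .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the rank is finite. Then $\langle v\omega,\cW\rangle=0$ is a finite set of linear conditions on $\omega\in W$, so it holds for some $\omega\ne0$. Take any nonzero $\omega'\in\cW$. The formal differential $v\omega\omega'$ has zero sum of residues against $R$, so it is meromorphic by (A2). Hence so is $v$. Conversely, for meromorphic $v$ the residue theorem gives (\ref{local}), which has finite rank.
\end{proof}

The image of $\rho_q$ lies in $\cL_q$. For $q\notin D$, write $\omega=f\theta$ near $q$, where $\theta$ is a local generator of the regular Prym differentials and $f$ is a function on $X$. If $v\theta^2$ has a pole of order $k$, then $\rho_q$ is a triangular Hankel form in the first $k$ Taylor coefficients of $f$. Its rank is $k$, and its image is the span of these coefficients. We call it a {\it local form of order $k$} at $q$. For $k=1$ it is a multiple of $\omega(\xi)\omega'(\xi)$ with $\xi$ above $q$, which is the right-hand side of (\ref{low}).

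\begin{theorem}\label{th:one}
\begin{enumerate}
\item[(a)] Consider a point of any hierarchy at which the kernel is a Prym kernel. There is a finite-dimensional space $V_1\subset W^*$ such that every one-variable reduction through this point, with direction outside $V_1$, satisfies the L\"owner equation (\ref{low}) there for some $\xi\in Y$.
\item[(b)] In a Prym hierarchy, every one-variable reduction satisfies (\ref{low}). For an $N$-variable reduction there is a divisor $\sum k_qq$ of degree $N$ on $X$ such that $T'$ consists of all sums of local forms of orders at most $k_q$ at the points $q$.
\end{enumerate}
\end{theorem}

If the divisor in (b) has no multiple points, then $T'$ is spanned by the right-hand sides of $N$ L\"owner equations. Otherwise we have their confluent version.

\begin{proof}
(a) By (\ref{tan}), the tangent vectors of finite rank are spanned by the forms $q_v$ of finite rank with $v\in\Theta_+$ and by at most $d$ other forms of finite rank. Let $V_0$ be the sum of the images of the latter. Choose a finite set $\Sigma\supset D$ such that $V_0\cap\sum_q\cL_q\subset\sum_{q\in\Sigma}\cL_q$. By Lemma \ref{le:jets}, the sum of $V_\Sigma=V_0+\sum_{q\in\Sigma}\cL_q$ and the spaces $\cL_q$ with $q\notin\Sigma$ is direct.

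Let $\ell\otimes\ell=q_v+E$ be a tangent vector of rank one, where the image of $E$ lies in $V_0$. By (\ref{local}), it is the sum of a form with image in $V_\Sigma$ and of local forms at points outside $\Sigma$. The ranks of the summands add up. So either $\ell\otimes\ell$ is a local form of order one, as required, or $v$ has poles only in $\Sigma$.

In the second case the orders of these poles are bounded. Indeed, the rank of $q_v$ is at most $1+\dim V_0$ on $W$, hence at most $1+\dim V_0+2\dim\cW/W$ on $\cW$. On $\cW$, jets at finitely many points can be prescribed freely, so the rank there is at least the order of any pole of $v$. Thus $v$ lies in a fixed finite-dimensional space of meromorphic vector fields. Let $V_1$ be the sum of $V_0$ and the images of the corresponding forms $q_v$. Then $\ell\in V_1$.

(b) The gluing of section \ref{s:glue} with $N=1$ is a Schiffer variation, and Schiffer variations span the tangent space of $M$ by (A4). So $T$ is spanned by $q(\Theta_+)$ and local forms of order one. By Lemma \ref{le:mer}, every tangent vector of finite rank is a sum of local forms.

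Let $k_q$ be the largest order at $q$ that occurs in $T'$. By Lemma \ref{le:jets}, $\dim V=\sum k_q$, so $\sum k_q=N$. The sums of local forms of orders at most $k_q$ make up a space of dimension $\sum k_q=N$ containing $T'$, so this space is $T'$. For $N=1$ we get (\ref{low}).
\end{proof}

\section{Multivariable reductions}\label{s:multi}

\subsection{The Gibbons-Tsarev equations and the hodograph method}

Let $B(\lambda)$ be the family of Proposition \ref{pr:glue} and put $\beta_{ab}=B(\xi_a,\xi_b)$. Evaluating (\ref{sys}) at the driving points, we get the Gibbons-Tsarev equations in the form
$$
\p_b\,\omega_I(\xi_a)=-\beta_{ab}\,\omega_I(\xi_b),\qquad \p_c\beta_{ab}=-\beta_{ac}\beta_{cb}\qquad(a,b,c\ \text{distinct}).
$$

\begin{theorem}\label{th:exist}
Let $B$ be a Prym kernel. For every $N$, the extended Prym hierarchy has a nondegenerate $N$-variable reduction through $B$ that satisfies the L\"owner system (\ref{sys}). If $B=B_Y$, the same holds for the Prym hierarchy.
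\end{theorem}

\begin{proof}
By (A4), $B(\lambda)=u(\lambda)^*B(m(\lambda))$ with $u$ and $m$ holomorphic in $\lambda$. Put $\omega_\bt=\sum_It_I\omega_I$. By Lemma \ref{le:jets} there is a point $\bt^0$, with finitely many nonzero entries, such that at $\lambda=0$
$$
\omega_{\bt^0}=(\zeta_a^2+O(\zeta_a^3))\,d\zeta_a\qquad\text{near each }\xi_a .
$$
Consider the hodograph relations
\begin{equation}\label{hod}
\sum_It_I\,\omega_I(\xi_a;\lambda)=0,\qquad a=1,\dots,N .
\end{equation}
At $(\bt^0,0)$, equation (\ref{sys}) gives $\p_b\omega_{\bt}=-\omega_\bt(\xi_b)B(\cdot,\xi_b)=0$. Together with (\ref{disc}), this shows that the Jacobian of the left-hand sides of (\ref{hod}) in $\lambda$ is minus the identity matrix. So (\ref{hod}) defines $\lambda(\bt)$, holomorphic in any finite set of times, and $\p_{t_I}\lambda_a=\omega_I(\xi_a)$ at $\bt^0$.

Put $F=\frac12\sum_{I,J}t_It_Jb_{IJ}(\lambda(\bt))$. By (\ref{sys}) and (\ref{hod}),
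$$
\sum_Jt_J\,\p_ab_{IJ}=-\omega_I(\xi_a)\,\omega_\bt(\xi_a)=0 .
$$
Hence $F_I=\sum_Jt_Jb_{IJ}$ and $F_{IJ}=b_{IJ}(\lambda(\bt))$, which is (\ref{hir}). At $\bt^0$,
$$F_{IJL}=-\sum_a\omega_I(\xi_a)\,\omega_J(\xi_a)\,\omega_L(\xi_a).$$
By Lemma \ref{le:jets}, the Jacobian of the Hessian and that of each diagonal block have rank $N$.
\end{proof}

\subsection{One reduction determines a curve}

\begin{theorem}\label{th:main}
Suppose that a hierarchy (\ref{hir}) with $n$ punctures and $d$ moduli has a nondegenerate $N$-variable reduction with
$$
N\ge 2d+n_A+3 .
$$
Then the kernel $B_F$ at the base point is a Prym kernel (\ref{prym}), and the genus of $X=Y/\sigma$ is at most $d+n_A+1$.
\end{theorem}

By Lemma \ref{le:rank}, the theorem follows from a statement about one tangent space.

\begin{proposition}\label{pr:main}
At a point of a hierarchy, let $T'\subset T$ be an $N$-dimensional subspace whose elements have images in an $N$-dimensional space $V$. Assume that each nonzero element of $T'$ has all its diagonal blocks nonzero. If $N\ge2d+n_A+3$, then the kernel $B$ at this point is a Prym kernel and $g\le d+n_A+1$.
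\end{proposition}

\begin{proof}
Put $k=N-d$ and $\nu=N+n_A$. The hypothesis reads
\begin{equation}\label{ineq}
2(k-1)>\nu .
\end{equation}
By (\ref{tan}) there is a $k$-dimensional space $\fv\subset\Theta_+$ that $q$ maps injectively into $T'$. If $v_\alpha=0$, then the $\alpha$-th diagonal block of $q_v$ vanishes. So every nonzero $v\in\fv$ is nonzero at all punctures. Fix one such $v_0$ and put $S=\fv/v_0\subset K$. Then $1\in S$, and the nonzero elements of $S$ are invertible in $K$. Let $A\subset K$ be the algebra generated by these elements and their inverses. Below, a product of two spaces means the span of the products of their elements.

\medskip\noindent{\it Step 1: a dimension count.}
Regard $V$ as a subspace of $H_+$ by (\ref{lag}), and put $\hat U=U\oplus V$. The condition on the images says that $\fv W\subset\hat U$. Let $W_s$ be the span of the $\omega_{\alpha j}$ with $j\le s$. Let $\hat U_s$ consist of the elements of $\hat U$ with poles of order at most $s$. Then $\dim\hat U_s=\dim W_s+\nu$. Since $\fv\subset\Theta_+$, we have $\fv W_s\subset\hat U_s$, and therefore
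\begin{equation}\label{small}
\dim SW_s\le\dim W_s+\nu\qquad\text{for all }s .
\end{equation}

The same count shows that $vW$ has codimension at most $\nu$ in $\hat U$ for each nonzero $v\in\fv$. So the following property holds for the ratios $a=v/v'$ of nonzero elements of $\fv$:
\begin{equation}\label{almost}
\{\omega\in W:\ a\omega\in W\}\ \text{ has finite codimension in }W .
\end{equation}
It is preserved by sums and products, so it holds for all $a\in A$.

Now let $S'\subset S$ be a nonzero subspace. Let $0=M_0\subset M_1\subset\dots\subset M_r=\Omega$ be subspaces stable under the nonzero elements of $S'$ and their inverses, with $W\cap M_j\not\subset M_{j-1}$ for all $j\geq 1$. We claim that
\begin{equation}\label{chain}
r\,(\dim S'-1)\le\nu .
\end{equation}
For large $s$, the image $Z_j$ of $W_s\cap M_j$ in $M_j/M_{j-1}$ is nonzero for every $j$. Nonzero elements of $S'$ act injectively on $M_j/M_{j-1}$, so (A1) gives
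$$
\dim S'W_s\ge\sum_j\dim S'Z_j\ge\sum_j(\dim Z_j+\dim S'-1)=\dim W_s+r(\dim S'-1).
$$
Comparing with (\ref{small}), we obtain (\ref{chain}).

\medskip\noindent{\it Step 2: the function field.}
Let $0\ne\omega\in W$. If $W\not\subset A\omega$, then (\ref{chain}) for $S'=S$ and the chain $0\subset A\omega\subset\Omega$ contradicts (\ref{ineq}). Hence
\begin{equation}\label{cyc}
W\subset A\omega\qquad\text{for every nonzero }\omega\in W .
\end{equation}
In particular, such an $\omega$ is nonzero at every puncture, because $W$ has elements with a pole at any given one.

Let $0\ne a\in A$. By (\ref{almost}) there is a nonzero $\omega\in W$ with $a\omega\in W$. Then $a\omega\ne0$, and (\ref{cyc}) gives $\omega\in Aa\omega$. So $a$ is invertible in $A$, and $A$ is a field.

Let $a\in S$ be nonconstant, and let $a_1,\dots,a_r\in A$ be linearly independent over $\CC(a)$. By (\ref{almost}) there is a nonzero $\omega\in W$ with all $a_i\omega\in W$. Apply (\ref{chain}) to $S'=\CC+\CC a$ and $M_j=\sum_{i\le j}\CC(a)a_i\omega$, $j<r$. We get $r\le\nu$. Thus $[A:\CC(a)]\le\nu$, and $A$ is the field of meromorphic functions on a compact connected Riemann surface $X$.

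Let $\Delta$ be the smallest divisor bounding the poles of the elements of $S$. It is the polar divisor of a generic $a\in S$, so $\deg\Delta\le\nu$. By (\ref{ineq}) and Clifford's theorem (A3), $\Delta$ is not special. Hence $k\le\nu+1-g$, that is, $g\le d+n_A+1$.

\medskip\noindent{\it Step 3: the punctures and the poles.}
Each projection $A\to K_\alpha$ is an embedding of fields. It induces a nontrivial valuation on $A$, and so defines a point $\bar P_\alpha\in X$. Fix a nonzero $\omega_0\in W$. The functions $\omega_{\alpha j}/\omega_0$ belong to $A$. Their orders in $K_\alpha$ run through all sufficiently negative integers, while their orders at the other punctures are bounded below. Therefore the points $\bar P_\alpha$ are distinct, and $K_\alpha$ is the completion of $A$ at $\bar P_\alpha$.

Let $R\subset A$ be the ring of functions regular outside these points. Choose $a\in R$ with a pole at each of them. By (\ref{almost}) for $a^{-1}$, we have $W=(W\cap aW)+W_s$ for some $s$. So any $\omega\in W$ outside $W_s$ equals $a\omega'+\omega''$ with $\omega'\in W$ and $\omega''\in W_s$, and the maximal order of the poles of $\omega'$ at the punctures is smaller than that of $\omega$. By induction, $W\subset\CC[a]W_s$. Hence
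$$
W\subset L\omega_0 ,
$$
where $L\supset R$ is the space of functions whose poles outside the punctures are bounded by some fixed effective divisor. Modulo $W$, each element of $L\omega_0$ has at most simple poles at the punctures. So $W$ has finite codimension in $L\omega_0$.

\medskip\noindent{\it Step 4: the square root.}
Put $f_0=v_0\omega_0\in H$. The space $v_0W$ has finite codimension both in $Lf_0$ and in $\hat U$. Therefore
\begin{equation}\label{comm}
U\cap Lf_0\ \text{ has finite codimension in }Lf_0 .
\end{equation}
With $a$ as in Step 3, it follows that there is a nonzero $h\in L$ such that both $f=hf_0$ and $af$ belong to $U$. Then
$$
h\,v_0(a)\,\omega_0=f\,da=d(af)-a\,df\in A\omega_0 ,
$$
where $v_0(a)$ is the derivative of $a$ along $v_0$. Thus $v_0(a)\in A$, which means that $v_0$ is a meromorphic vector field on $X$.

By (\ref{lag}) and (\ref{comm}), the equation $\langle Lf_0,\omega\rangle=0$ is a finite set of linear conditions on $\omega\in W$. Take a nonzero solution. The formal differential $f_0\omega$ has zero sum of residues against $R$, so it is meromorphic on $X$ by (A2). By (\ref{cyc}), $f_0\omega_0$ is meromorphic as well. Contracting it with $v_0$, we get
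$$
f_0^2\in A .
$$

\medskip\noindent{\it Step 5: the kernel.}
Let $Y$ be the smooth double cover of $X$ defined by $w^2=f_0^2$, and let $\sigma$ change the sign of $w$. If $f_0^2$ is a square in $A$, then $Y$ is two copies of $X$. Sending $w$ to the $\alpha$-th component of $f_0$ selects a point $P_\alpha$ above $\bar P_\alpha$ with formal coordinate $x_\alpha$. For type A this component lies in $K_\alpha$, so $P_\alpha$ is not fixed by $\sigma$. For type B it lies in $x_\alpha K_\alpha$, so $P_\alpha$ is fixed and $\sigma^*x_\alpha=-x_\alpha$.

Now $\omega_0=w/v_0$ is a Prym differential. So all elements of $W\subset L\omega_0$ are Prym differentials, with poles outside the punctures bounded by one divisor $D$. Let $\omega_I^Y$ be the Faber differentials of $B_Y$. By (\ref{faber}), the differences $\omega_I-\omega_I^Y$ are regular at the punctures. Hence they lie in the finite-dimensional space of Prym differentials with poles bounded by $D$. Let $\eta_j$ be a basis of this space. The matrix of coefficients of $B-B_Y$ is symmetric, and its rows are combinations of the coefficient vectors of the $\eta_j$. This is (\ref{prym}).
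\end{proof}

Theorems \ref{th:main} and \ref{th:exist} together show that the following properties of a kernel $B$ are equivalent:
\begin{itemize}
\item in some hierarchy, a nondegenerate reduction with $N\ge2d+n_A+3$ passes through $B$;
\item in some hierarchy, nondegenerate reductions pass through $B$ for every $N$;
\item $B$ is a Prym kernel.
\end{itemize}

\subsection{Hierarchies with an arbitrary driving function}

The one-variable reductions in \cite{ATZ} contain an arbitrary driving function, so infinitely many independent directions pass through each point. Under this assumption the bound on the genus becomes sharp.

\begin{corollary}\label{cor}
Suppose that infinitely many one-variable reductions pass through a point of a hierarchy, and that their directions are linearly independent at each puncture. Then the kernel is a Prym kernel, the right-hand side of (\ref{low}) is a tangent vector for every $\xi$ outside $D$ and the punctures, and
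\begin{equation}\label{bound}
3g-3+n+b\le d ,
\end{equation}
where $b$ is the number of branch points of $Y\to X$ other than punctures.
\end{corollary}

\begin{proof}
Proposition \ref{pr:main}, applied to the span of sufficiently many forms $\ell\otimes\ell$, shows that the kernel is a Prym kernel. By Theorem \ref{th:one}(a), the local form of order one at $q$ is tangent for infinitely many $q\in X$.

Let $\mathcal T$ be the sheaf of vector fields on $X$ that vanish at the punctures, at the branch points, and to a high order on $D$. Let $\Theta_{\mathcal T}$ be its space of sections outside the punctures. By (\ref{local}), $q(\Theta_{\mathcal T})=0$. For any other point $q$, choose a vector field $v_q$ that is a section of $\mathcal T$ outside the punctures except for a simple pole at $q$. Its form is a local form of order one at $q$. Its class in $H^1(X,\mathcal T)=\Theta/(\Theta_++\Theta_{\mathcal T})$ is, by Serre duality, a nonzero multiple of evaluation of quadratic differentials at $q$. So any infinite set of such classes spans $H^1(X,\mathcal T)$, and $q(\Theta)\subset T$. In particular, all local forms are tangent. By (\ref{tan}),
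$$
d\ge\dim\Theta/(\Theta_++\ker q).
$$

Let $v\in\ker q$. Then $v$ is meromorphic and $vW\subset U$, so the Lie derivative $\omega\mapsto d(v\omega)$ preserves $W$. Suppose that the lift of $v$ to $Y$ has a pole of order $\mu\ge1$ at a point other than a puncture. The Lie derivative lowers the order $j$ of a differential there by exactly $\mu+1$, provided that $\mu+1$ does not divide $j+1$. Since $W$ has finite codimension in $\cW$, it contains a differential of such an order. (At a fixed point of $\sigma$, $\mu$ is odd and $j$ is even.) Iterating, we get poles of unbounded order in $W$, which is impossible.

So $v$ is regular on $Y$ outside the punctures. This means that it is regular on $X$ outside the punctures and vanishes at the other $b$ branch points. Therefore $d\ge\dim H^1(X,\mathcal T_0)$, where $\mathcal T_0$ is the sheaf of vector fields vanishing at these $n+b$ points. The Riemann-Roch theorem gives (\ref{bound}).
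\end{proof}

The Prym hierarchies attain equality in (\ref{bound}) whenever its left-hand side is nonnegative. For $n=1$ and $d=0$, only the covers of dKP, dBKP and large dBKP in the table of section \ref{s:hier} are possible. For $n=d=1$, the curve $X$ is rational or elliptic. If it is elliptic, the cover is either trivial or that of dDKP.

\subsection{The number of variables}

The threshold in Theorem \ref{th:main} must grow linearly with $d$. Take $n=1$, any kernel $B$ and independent $\ell_1,\dots,\ell_d\in W^*$. The hierarchy defined by $B+\sum_jm_j\,\ell_j\otimes\ell_j$ has the $d$-variable reduction
$$
F=\frac12\sum_{I,J}b_{IJ}t_It_J+\frac16\sum_j\Bigl(\sum_I\ell_j(\omega_I)t_I\Bigr)^3 ,
$$
although $B$ is arbitrary.

In Proposition \ref{pr:main} the coefficient $2$ is optimal. Take one puncture of type A and $B=d_xd_yG(x-y)$ with $G'(u)=u^{-1}\cosh u$. For $\xi\ne0$ put
$$
v_\xi=\Bigl(\frac1{x-\xi}+\frac1\xi\Bigr)\p_x,\qquad
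\phi^+_\xi=d\,\frac{\cosh(x-\xi)}{x-\xi},\qquad \phi^-_\xi=d\,\frac{\sinh(x-\xi)}{x-\xi}.
$$
The Lie derivative of $B$ along $v_\xi\in\Theta_+$ is
$$
-d_xd_y\frac{\cosh(x-y)}{(x-\xi)(y-\xi)}=\phi_\xi^-\otimes\phi_\xi^--\phi_\xi^+\otimes\phi_\xi^+ .
$$
For distinct $\xi_1,\dots,\xi_d$, the hierarchy defined by $B+\sum_jm_j\,\phi^+_{\xi_j}\otimes\phi^+_{\xi_j}$ therefore has the $2d$ tangent vectors $\phi^\pm_{\xi_j}\otimes\phi^\pm_{\xi_j}$ at $m=0$. The $\phi^\pm_{\xi_j}$ are linearly independent, so all the hypotheses of the proposition except the inequality hold with $N=2d$.

However, $B$ is not a Prym kernel. If it were, the fields $v_\xi$ would be meromorphic on $X$ by Lemma \ref{le:mer}, and so would their ratios, and hence $x$. Then $\omega_2/\omega_1=-G'''(x)/G''(x)$ would be an algebraic function of $x$. But it has infinitely many poles, at the roots of $x\tanh x=1$.

We do not know the exact threshold for actual solutions. For $n=1$ it lies between $d+1$ and $2d+4$.

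\section*{Appendix A: necessary facts}
\addcontentsline{toc}{section}{Appendix A: necessary facts}

\noindent{\bf (A1)} {\it Hopf's lemma.} Let $S,Z$ be nonzero finite-dimensional complex spaces, and let $(s,z)\mapsto sz$ be a bilinear map with $sz\ne0$ for $s,z\ne0$. Then $\dim SZ\ge\dim S+\dim Z-1$. Indeed, the projectivized kernel of $S\otimes Z\to SZ$ misses the Segre variety, whose dimension is $\dim S+\dim Z-2$.

\smallskip\noindent{\bf (A2)} {\it Converse of the residue theorem} (a form of Serre duality, \cite[Ch.~II]{Se}). Let $\varphi_\alpha$ be formal Laurent differentials at points $\bar P_1,\dots,\bar P_n$ of a compact connected Riemann surface. Suppose that $\sum_\alpha\Res f\varphi_\alpha=0$ for all meromorphic $f$ regular outside these points. Then the $\varphi_\alpha$ are expansions of one meromorphic differential.

\smallskip\noindent{\bf (A3)} {\it Clifford's theorem} \cite{ACG}. An effective special divisor $\Delta$ satisfies $2(h^0(\Delta)-1)\le\deg\Delta$. For a non-special one, $h^0(\Delta)=\deg\Delta+1-g$.

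\smallskip\noindent{\bf (A4)} {\it Families} \cite{ACG}. Every holomorphic family of marked curves is locally induced from the universal family over Teichm\"uller space. A double cover branched at marked points extends uniquely over a small ball in that space, and normalized differentials depend holomorphically on parameters. The cotangent space consists of the quadratic differentials with at most simple poles at the marked points. A Schiffer variation at $q$ acts on it by a nonzero multiple of evaluation at $q$, so such variations span the tangent space.

\begin{thebibliography}{99}

\bibitem{GT1} J.~Gibbons, S.~Tsarev, {\it Reductions of the Benney equations}, Phys. Lett. A {\bf 211} (1996) 19--24.

\bibitem{GT2} J.~Gibbons, S.~Tsarev, {\it Conformal maps and reductions of the Benney equations}, Phys. Lett. A {\bf 258} (1999) 263--271.

\bibitem{TTZ} T.~Takebe, L.-P.~Teo, A.~Zabrodin, {\it L\"owner equations and dispersionless hierarchies}, arXiv:math/0605161.

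\bibitem{T} T.~Takebe, {\it Dispersionless BKP hierarchy and quadrant L\"owner equation}, SIGMA {\bf 10} (2014) 023.

\bibitem{AZ} V.~Akhmedova, A.~Zabrodin, {\it Dispersionless DKP hierarchy and elliptic L\"owner equation}, J. Phys. A {\bf 47} (2014) 392001.

\bibitem{ATZ} V.~Akhmedova, T.~Takebe, A.~Zabrodin, {\it L\"owner equations and reductions of dispersionless hierarchies}, J. Geom. Phys. {\bf 162} (2021) 104100, arXiv:2010.02277.

\bibitem{K} I.~Krichever, {\it The $\tau$-function of the universal Whitham hierarchy, matrix models and topological field theories}, Comm. Pure Appl. Math. {\bf 47} (1994) 437--475.

\bibitem{TT} K.~Takasaki, T.~Takebe, {\it L\"owner equations, Hirota equations and reductions of universal Whitham hierarchy}, arXiv:0808.1444.

\bibitem{O} A.~Odesskii, {\it Integrable structures of dispersionless systems and differential geometry}, arXiv:1609.08969.

\bibitem{ALPG} A.~Arsie, P.~Lorenzoni, S.~Perletti, K.~van Gemst, {\it Gibbons-Tsarev type systems and eventual identities}, arXiv:2605.13505.

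\bibitem{SZ} A.~Savchenko, A.~Zabrodin, {\it Integrable hierarchies with zero dispersion and elliptic curves}, arXiv:2606.01354.

\bibitem{OS} A.~Odesskii, V.~Sokolov, {\it Classification of integrable hydrodynamic chains}, arXiv:1001.0020.

\bibitem{FHK} E.~Ferapontov, L.~Hadjikos, K.~Khusnutdinova, {\it Integrable equations of the dispersionless Hirota type and hypersurfaces in the Lagrangian Grassmannian}, Int. Math. Res. Not. (2010) 496--535.

\bibitem{CF} F.~Cl\'ery, E.~Ferapontov, {\it Dispersionless Hirota equations and the genus 3 hyperelliptic divisor}, arXiv:1804.07724.

\bibitem{HLX} X.~Hou, K.~H.~Leung, Q.~Xiang, {\it A generalization of an addition theorem of Kneser}, J. Number Theory {\bf 97} (2002) 1--9.

\bibitem{BCZ} C.~Bachoc, A.~Couvreur, G.~Z\'emor, {\it Towards a function field version of Freiman's theorem}, arXiv:1709.00087.

\bibitem{M} M.~Mulase, {\it Cohomological structure in soliton equations and Jacobian varieties}, J. Diff. Geom. {\bf 19} (1984) 403--430.

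\bibitem{ADKP} E.~Arbarello, C.~De Concini, V.~Kac, C.~Procesi, {\it Moduli spaces of curves and representation theory}, Comm. Math. Phys. {\bf 117} (1988) 1--36.

\bibitem{KZ} D.~Korotkin, P.~Zograf, {\it Tau function and the Prym class}, arXiv:1302.0577.

\bibitem{Ts} S.~Tsarev, {\it The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method}, Math. USSR Izv. {\bf 37} (1991) 397--419.

\bibitem{Fay} J.~Fay, {\it Theta Functions on Riemann Surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem{Se} J.-P.~Serre, {\it Algebraic Groups and Class Fields}, Springer, 1988.

\bibitem{ACG} E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris, {\it Geometry of Algebraic Curves}, vols. I and II, Springer, 1985 and 2011.

\end{thebibliography}

\end{document}
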